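\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[Equivariant commutative ring spectra at all primes]{A model for genuine equivariant commutative ring spectra at all primes and all closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative ring spectra, compact Lie groups, geometric fixed points}
\subjclass[2020]{55P91, 55P43}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bp}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\bO}{\mathbf O}
\newcommand{\bL}{\mathbf L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Aut}{Aut}
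\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\begin{document}

\begin{abstract}
We reconstruct genuine commutative $G$-ring spectra from geometric fixed points, norm maps and Tate constructions. Here $G$ is any compact Lie group, any family of closed subgroups is allowed, and no primes have to be inverted. We show that the geometric fixed point functor is comonadic exactly when the family consists of finite groups or the coefficients are rational. In the rational case we describe the comonad by inverting Euler classes, which gives a model in commutative differential graded algebras for every compact Lie group.
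\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational $G$-spectrum for a finite group $G$ is determined by its geometric fixed points $\Phi^H$ with their Weyl group actions. A genuine commutative ring spectrum has more structure, since the Hill--Hopkins--Ravenel norms \cite{HHR} induce ring maps $\Phi^KA\to\Phi^HA$ for $K\leq H$. Wimmer proved that, away from the group order, these maps account for everything. If $G$ is a compact Lie group, $\cf$ is a family of \emph{finite} subgroups, and their orders are \emph{invertible} in $R\subseteq\bq$, then
\begin{equation}\label{eq:wimmer}
\Com(G\text{-}\Sp)_{\cf,R}\simeq\Fun(\Orb_\cf,\CAlg_R)
\end{equation}
by \cite[Thm.~1.2]{Wi}. The left side is the $\infty$-category of commutative orthogonal $G$-ring spectra up to $R$-local $\cf$-equivalence, and $\CAlg_R$ denotes $R$-local $E_\infty$-rings.

For finite $G$, Balderrama--Davies--Linskens \cite{BDL} construct the comparison functor integrally and prove a global version of \eqref{eq:wimmer}. They, and independently Tigilauri \cite{Ti}, also treat rings with only some of the norms. All of these equivalences require finite groups of invertible order. Integrally, Yang \cite{Ya} has described the case $G=C_p$, and an obstruction theory for finite groups by Li and Pan is announced in \cite{Pa}. For the circle group there is a rational model for commutative rings without norms \cite{BGK}. In this article we remove both hypotheses from \eqref{eq:wimmer}.

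\subsubsection*{Summary of results}
Let $G$ be a compact Lie group, $\cf$ any family of closed subgroups and $R\subseteq\bq$ any subring. Let $\Cov_\cf\subseteq\Orb_\cf$ be the topological category of orbits with isotropy in $\cf$ and equivariant finite covering maps. It is all of $\Orb_\cf$ if $\cf$ consists of finite groups. We put
\[
\cn_\cf=\Com(G\text{-}\Sp)_{\cf,R},\qquad \cd_\cf=\Fun(\Cov_\cf,\CAlg_R).
\]

\begin{Theorem}\label{thm:A}
Geometric fixed points and their norm maps define a conservative functor $\Phi:\cn_\cf\to\cd_\cf$ with a right adjoint $\Xi$. The comonad $T=\Phi\Xi$ has underlying spectra
\begin{equation}\label{eq:T}
(TB)(G/H)\simeq\colim_{V^H=0}\ \prod_{(K\leq H)}\bigl(S^{V^K}\otimes B(G/K)\bigr)^{hW_HK},
\end{equation}
where $V$ runs through the $H$-representations without fixed vectors and $K$ through the conjugacy classes of closed subgroups of $H$. Moreover:
\begin{itemize}
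\item[(i)] $\Phi$ is an equivalence if and only if every group in $\cf$ is finite, of order invertible in $R$.
\item[(ii)] $\Phi$ induces an equivalence $\cn_\cf\simeq\coAlg_T(\cd_\cf)$ if and only if every group in $\cf$ is finite or $R=\bq$.
\end{itemize}
\end{Theorem}

Part (ii) covers all finite groups integrally and all compact Lie groups rationally. It also says that this single comonad does not suffice in the remaining cases. There the reconstruction has to be done in stages, and the next theorem does this for all $G$, $\cf$ and $R$.

Call an inclusion of families $\cf\subseteq\cf'$ \emph{thin} if, whenever $K<H$ both lie in $\cf'\setminus\cf$, the index $[H:K]$ is finite and invertible in $R$. Write $j^*:\cn_{\cf'}\to\cn_\cf$ for the localization and $j_*$ for its right adjoint, which sends $A$ to $F(E\cf_+,A)$.

\begin{Theorem}\label{thm:B}
\begin{itemize}
\item[(i)] Let $\cf\subseteq\cf'$ be thin. Then $\cn_{\cf'}$ is equivalent to the $\infty$-category of pairs $(A,b)$, where $A\in\cn_\cf$ and $b:B\to\Phi j_*A$ is a map in $\cd_{\cf'}$ that is an equivalence on $\Cov_\cf$. The equivalence sends $A'$ to $(j^*A',\ \Phi A'\to\Phi j_*j^*A')$.
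\item[(ii)] If $\cf$ is a directed union of families $\cf_i$, then $\cn_\cf\simeq\lim_i\cn_{\cf_i}$.
\end{itemize}
\end{Theorem}

The equivalence \eqref{eq:wimmer} is the case of (i) in which the smaller family is empty. Adjoining one conjugacy class is always thin. Since closed subgroups satisfy the descending chain condition, every family is reached by such steps and directed unions. A single step has the following form.

\begin{Corollary}\label{cor:factor}
Let $\cf'\setminus\cf$ be the conjugacy class of $H$. Extensions of $A\in\cn_\cf$ to $\cn_{\cf'}$ are the same as factorizations
\[
\colim_{\substack{G/K\to G/H\\ 1<[H:K]<\infty}}\Phi^KA\longrightarrow B\longrightarrow\Phi^HF(E\cf_+,A)
\]
of the map given by the norms of $F(E\cf_+,A)$, in $\Fun(BW_GH,\CAlg_R)$.
\end{Corollary}

For $G=H=C_p$ the factorization reads $A_{hC_p}\to B\to A^{tC_p}$, with orbits taken in $E_\infty$-rings, as in Yang's theorem.

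Rationally, the comonad can be described without equivariant spectra. Let $\cs_\cf$ be the $\infty$-category of spans of orbits $O\leftarrow Z\to O'$ whose left leg has connected fibres and whose right leg is a finite covering. Restriction and right Kan extension along $\rho:\Cov_\cf\to\cs_\cf$ give a comonad $C=\rho^*\rho_*$ on $\cd_\cf$. Its values are
\begin{equation}\label{eq:C}
(CB)(G/H)\simeq\prod_{(K\leq H),\ KH_0=H}B(G/K)^{hW_HK},
\end{equation}
where $H_0$ is the identity component. Let $R=\bq$. A complex $H$-representation $V$ with $V^H=0$ defines a class $e(V)$ in the homotopy of \eqref{eq:C}, whose $K$-component is the Euler class of $V^K$ in $H^*(BW_HK;\bq)$. This class is a finite sum of homogeneous classes supported on complementary factors. To invert it means to invert each summand on its own factor.

\begin{Theorem}\label{thm:C}
Let $R=\bq$. Up to contractible choice there is exactly one comonad map $C\to C[e^{-1}]$ on $\cd_\cf$ that, for all $B$ and $H$, is the localization of $(CB)(G/H)$ at the classes $e(V)$. Geometric fixed points induce an equivalence
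\[
\Com(G\text{-}\Sp)_{\cf,\bq}\simeq\coAlg_{C[e^{-1}]}\bigl(\Fun(\Cov_\cf,\operatorname{CDGA}_\bq)\bigr).
\]
\end{Theorem}

Here $\operatorname{CDGA}_\bq\simeq\CAlg_\bq$ is the $\infty$-category of unbounded commutative differential graded algebras.

The proofs run as follows. We build $\Phi$ on the point-set level, using equivariant vector bundles over orbits where \cite{Wi} uses regular representations. We then show that $\Phi$ preserves free algebras, which extends the main computation of \cite{Wi}. It follows that the right adjoint $\Xi$ commutes with the forgetful functors, and this reduces Theorems \ref{thm:A} and \ref{thm:B} to additive statements. Theorem \ref{thm:C} needs a second functor, which combines norms with restrictions. The negative half of Theorem \ref{thm:A}(ii) rests on an example built from Lubin--Tate theories of unbounded height.

\subsubsection*{Related work and scope}
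The additive reconstruction from Tate constructions is due to Glasman \cite{Gl} and Ayala--Mazel-Gee--Rozenblyum \cite{AMR}, and its comonadic form is modelled on Arone--Ching \cite{AC}. We prove the additive statements that we need. Products with Euler classes inverted are the basic ingredient of the rational models of Greenlees and Greenlees--Shipley \cite{Gr,GS}. The role of finite index subgroups for commutative rings over compact Lie groups appears in \cite{Gr2}. The category $\cs_\cf$ is analogous to the span category in \cite{BDL}.

Like \eqref{eq:wimmer}, Theorem \ref{thm:C} uses diagrams over a topological category. We do not produce an abelian model of the kind conjectured by Greenlees. Integrally, the norm maps of $TB$ are defined through the adjunction, and we give a closed formula only for its values.

\section{Preliminaries}

Subgroups are closed, and topological categories are identified with their coherent nerves. We write $\Orb^\times$ for the groupoid of orbits. The family is omitted from the notation when it consists of all subgroups and $R=\mathbb Z$.

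\subsection{Equivariant orthogonal spectra}
We follow \cite[Ch.~3]{Sch}. Thus $\bL(V,W)$ is the space of isometric embeddings, $\bO(V,W)$ is the Thom space of the complement bundle over it, and $F_VZ=\bO(V,-)\wedge Z$. The $\infty$-category of genuine $G$-spectra is denoted $\cc$, and $X^H$ denotes genuine fixed points when $X\in\cc$. Every object of $\cc$ is a sequential colimit of spectra $F_VZ$ with $V^G\neq0$ and $Z$ a cofibrant based $G$-space.

The geometric homotopy groups are
\begin{equation}\label{eq:geom}
\Phi^H_kX=\colim_W\pi_{k+\dim W^H}X(W)^H\cong\colim_{V^H=0}\pi_k^H(S^V\wedge X).
\end{equation}
For $H$ ranging over $\cf$ they detect $\cf$-equivalences \cite[3.3.8, 3.3.10]{Sch}. We identify the localization $\cc_\cf$ at the $R$-local $\cf$-equivalences with the full subcategory of $R$-local $\cf$-complete spectra. For $\cf\subseteq\cf'$ the localization $\cc_{\cf'}\to\cc_\cf$ preserves limits.

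If $M$ is an $(H\times\Sigma_m)$-space with free $\Sigma_m$-action, then by \cite[B.17]{Sch}
\begin{equation}\label{eq:quot}
(M/\Sigma_m)^H\cong\coprod_{(\alpha:H\to\Sigma_m)}(\alpha^*M)^H/C(\alpha),
\end{equation}
where $C(\alpha)$ is the centralizer of the image. The same holds for based spaces.

As in \cite[\S2.1.3]{Wi}, we use the positive flat model structure on commutative orthogonal $G$-ring spectra from \cite{St,BDS}. We need the following properties. Weak equivalences are detected by the forgetful functor $U$, and $(\Sym,U)$ is a Quillen pair. The spectra $F_VZ$ above are cofibrant. A cofibration between cofibrant rings is a flat cofibration of spectra, hence levelwise a cofibration of $G$-spaces. We write $\cn$ for the underlying $\infty$-category and $\bp:\cc\to\cn$ for the derived free functor. The wedge decomposition of $\Sym X$ makes $X$ a natural retract of $U\bp X$.

\begin{Lemma}\label{lem:monadic}
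The functor $U:\cn\to\cc$ preserves sequential colimits and geometric realizations. In particular it is monadic.
\end{Lemma}
\begin{proof}
Diagrams of either shape can be represented by Reedy cofibrant strict diagrams \cite[\S7.9]{Ci}. On the point-set level $U$ commutes with both constructions; for realizations see \cite[App.~A]{Wi}, where the argument is formal. The transition maps, respectively the degeneracies, are levelwise cofibrations of $G$-spaces. Hence the underlying strict colimits are homotopy colimits on all levels and fixed points, by \cite[App.~A]{Se} in the simplicial case. As $U$ is conservative, the Barr--Beck theorem \cite[4.7.3.5]{HA} applies.
\end{proof}

\subsection{Geometric fixed points and norm maps}
For a finite covering $q:O\to O'$ and a Euclidean $G$-vector bundle $\eta$ over $O$, let $q_*\eta$ be the bundle with fibres $\bigoplus_{q(x)=x'}\eta_x$. An invariant section $u$ of $\eta$ gives an invariant section $q_*u=(u_x)_x$, and all invariant sections of $q_*\eta$ arise in this way.

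\begin{Definition}
An object of the topological category $\cv$ consists of an orbit $O\cong G/H$, a Euclidean $G$-vector bundle $\eta$ over $O$, and a section $u$ that spans the invariant sections and satisfies $|u|^2=|\pi_0H|$. A morphism consists of a finite covering $q:O\to O'$ and an equivariant isometric embedding $q_*\eta\to\eta'$ that sends $q_*u$ to $u'$.
\end{Definition}

Note that $(O',q_*\eta,q_*u)$ is again an object. Over $G/H$ we identify $\eta$ with its fibre, an $H$-representation $\br u\oplus\bar\eta$ with $\bar\eta^H=0$.

\begin{Lemma}\label{lem:V}
The projection $\cv\to\Cov$ is a cocartesian fibration, and each fibre admits a cofinal functor from $\mathbb N$.
\end{Lemma}
\begin{proof}
On morphism spaces the projection is a fibre bundle, and the morphisms $(q,\mathrm{id}_{q_*\eta})$ are cocartesian by \cite[2.4.1.10]{HTT}. Choose $\bar\eta_1\subset\bar\eta_2\subset\cdots$ exhausting the complement of the fixed points in a complete $H$-universe. For each $\bar\eta$ the space $\colim_i\bL(\bar\eta,\bar\eta_i)^H$ is contractible, so this sequence is cofinal.
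\end{proof}

For an orthogonal $G$-spectrum $X$ and an object of $\cv$, define an orthogonal spectrum $X^\eta$ by
\[
X^\eta(V)=\{\text{invariant sections of }X(V\otimes\eta)\text{ over }O\}\cong X(V\otimes\eta)^H .
\]
A point $(\phi,w)\in\bO(V,W)$ acts as $(\phi\otimes\eta,\ w\otimes u)$. This construction is lax symmetric monoidal in $X$, and it is functorial for the morphisms of $\cv$ that cover isomorphisms.

Let $A$ be a commutative ring spectrum. A covering $q$ then induces the \emph{norm map}
\[
A^\eta\to A^{q_*\eta},\qquad s\mapsto\Bigl(x'\mapsto\prod_{q(x)=x'}s(x)\Bigr).
\]
Commutativity shows that the product does not depend on an ordering, and that the norm map is multiplicative and transitive in $q$. It respects the structure maps because $(w\otimes u_x)_x=w\otimes q_*u$. So $\eta\mapsto A^\eta$ is a continuous functor from $\cv$ to commutative orthogonal ring spectra.

\begin{Definition}
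We let $\Phi A:\Cov\to\CAlg$ be the left Kan extension of $\eta\mapsto A^\eta$ along $\cv\to\Cov$. The same construction over $\Orb^\times$ defines $\Phi_0X\in\ce=\Fun(\Orb^\times,\Sp)$, and we write $\Phi^HX=(\Phi_0X)(G/H)$.
\end{Definition}

By Lemma \ref{lem:V} these Kan extensions are pointwise sequential colimits. So $U\Phi\simeq\Phi_0U$, where $U$ also denotes the forgetful functor $\cd\to\ce$. More precisely, the restriction of $\Phi A$ to $\Orb^\times$ is the image of the $E_\infty$-algebra $A$ under the lax symmetric monoidal functor $\Phi_0$.

\begin{Lemma}\label{lem:phi0}
We have $\pi_*\Phi^HX\cong\Phi^H_*X$. The induced functor $\Phi_0:\cc\to\ce$ is conservative, symmetric monoidal and colimit preserving. It commutes with restriction to subgroups, and $(\Phi_0\Sigma^\infty Z)(O)\simeq\Sigma^\infty\map^G(O,Z)$.
\end{Lemma}
\begin{proof}
The representations $\br^n\otimes\eta_i$ exhaust a complete $H$-universe, which gives the first claim. Thus $\Phi_0$ is homotopical and conservative, and it preserves sums and cofibre sequences. For $X=F_VZ$ we have
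\begin{equation}\label{eq:free}
X^\eta(W)\cong(F_{V^H}Z^H)(W)\wedge\bL(V-V^H,\ W\otimes\bar\eta)^H_+ .
\end{equation}
For $W\neq0$ the last factor becomes equivalent to $S^0$ in the colimit. Projecting it away gives an equivalence $\Phi^HF_VZ\simeq F_{V^H}Z^H$ that is compatible with smash products. This proves that $\Phi_0$ is monoidal. The last two claims follow directly from the definition.
\end{proof}

In particular $\Phi$ is homotopical as well, and it defines a conservative functor $\cn\to\cd$.

\section{The additive model}

Let $\ce_\cf=\Fun(\Orb^\times_\cf,\Sp_R)$, regarded as a subcategory of $\ce$ by extension by zero. The right adjoint $\Xi_0$ of $\Phi_0$ restricts to a right adjoint of $\Phi_0:\cc_\cf\to\ce_\cf$.

\begin{Proposition}\label{prop:xi}
The functor $\Xi_0$ commutes with restriction to subgroups. For an $H$-representation $V$, applying $\Phi_0$ and then the counit gives an equivalence
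\begin{equation}\label{eq:xi}
(S^V\wedge\Xi_0Y)^H\simeq\prod_{(K\leq H)}\bigl(S^{V^K}\otimes Y(G/K)\bigr)^{hW_HK}.
\end{equation}
Consequently $\Phi^H\Xi_0Y$ is given by the formula \eqref{eq:T}, and the counit is the projection to the factor $K=H$.
\end{Proposition}
\begin{proof}
By adjunction, $(\Xi_0Y)^H$ is the spectrum of maps from $\Sigma^\infty_+\map^G(-,G/H)$ to $Y$. This is the limit of $Y$ over the groupoid of orbits over $G/H$, which is $\coprod_{(K\leq H)}BW_HK$. So \eqref{eq:xi} holds for $V=0$.

Applied to all subgroups of $H$, this shows that the canonical map $\res^G_H\Xi_0Y\to\Xi_0r^*Y$ is an equivalence, where $r:\Orb_H^\times\to\Orb_G^\times$ is induction. As $S^V$ is invertible, $S^V\wedge\Xi_0r^*Y\simeq\Xi_0(\Phi_0S^V\otimes r^*Y)$. This gives \eqref{eq:xi} in general. The last statement follows from \eqref{eq:geom}.
\end{proof}

\begin{Lemma}\label{lem:thin}
Let $\cf\subseteq\cf'$ be thin, and let $Y\in\ce_{\cf'}$ vanish on $\cf$. Then the counit $\Phi_0\Xi_0Y\to Y$ is an equivalence in $\ce_{\cf'}$.
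\end{Lemma}
\begin{proof}
Let $H\in\cf'$. Only subgroups $K\notin\cf$ contribute to \eqref{eq:xi}. They contain $H_0$, so there are finitely many of them. Let $K\neq H$ be one, and let $V$ be the reduced permutation representation on $H/K$. Then $V^H=0$ and $V^K\neq0$. The order of $W_HK$ divides $[H:K]$ and so is invertible in $R$. Therefore the non-equivariantly null map $S^0\to S^{V^K}$ is null in $\Fun(BW_HK,\Sp_R)$, and the factor indexed by $K$ vanishes in the colimit.
\end{proof}

\begin{Proposition}\label{prop:tot}
Suppose that all groups in $\cf$ are finite or that $R=\bq$. Then $\Phi_0:\cc_\cf\to\ce_\cf$ preserves totalizations of $\Phi_0$-split cosimplicial objects.
\end{Proposition}
\begin{proof}
The claim can be checked at one group $H\in\cf$ at a time, and shrinking the family preserves limits. So we may assume that $\cf$ is generated by $H$. Then there is a finite chain of thin inclusions $\emptyset=\cf_0\subseteq\dots\subseteq\cf_l=\cf$. If $H$ is finite, adjoin one conjugacy class at a time. If $R=\bq$, let $\cf_i$ consist of the groups in $\cf$ of dimension less than $i$.

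The identity of $\cc_\cf$ has a finite filtration with layers $Q_i=(E\cf_i)_+\wedge\tilde E\cf_{i-1}\wedge(-)$. Let $Y_i$ agree with $\Phi_0X$ on $\cf_i\setminus\cf_{i-1}$ and vanish elsewhere. By Lemma \ref{lem:thin}, the map $X\to\Xi_0Y_i$ is an equivalence on $\Phi^K$ for all $K\in\cf_i\setminus\cf_{i-1}$. So $Q_iX\simeq Q_i\Xi_0Y_i$, which shows that $Q_i$ factors through $\Phi_0$.

If $\Phi_0X^\bullet$ is split, each $Q_iX^\bullet$ is therefore split, and its totalization is preserved by every functor. The cosimplicial objects whose totalization is preserved by the exact functor $\Phi_0$ are closed under extensions.
\end{proof}

\section{Commutative ring spectra}

\subsection{The comparison functor}
The forgetful functor $U:\cd\to\ce$ has a left adjoint $\bp'$. It is left Kan extension along $\Orb^\times\to\Cov$ followed by the free $E_\infty$-algebra. The orbits that finitely cover $G/H$ form the groupoid $\coprod BW_HK$, with $K$ of finite index. Hence
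\begin{equation}\label{eq:P}
(\bp'Y)(G/H)\simeq\Sym\Bigl(\bigoplus_{(K)}Y(G/K)_{hW_HK}\Bigr)\simeq\bigoplus_{(M)}\Bigl(\bigotimes_jY(G/K_j)\Bigr)_{h\Aut M},
\end{equation}
where $M=\coprod_jH/K_j$ runs through the isomorphism classes of finite $H$-sets. For finite $H$, this formula and the next computation are those of \cite[\S4.2]{Wi}.

\begin{Proposition}\label{prop:free}
The map $\bp'\Phi_0X\to\Phi\bp X$ adjoint to $\Phi_0X\to\Phi_0U\bp X\simeq U\Phi\bp X$ is an equivalence.
\end{Proposition}
\begin{proof}
Both sides preserve sequential colimits, by Lemmas \ref{lem:monadic} and \ref{lem:phi0}. So we may take $X=F_VZ$ with $V^G\neq0$ and $Z$ cofibrant. Fix $H$. For a finite $H$-set $M$, the indexed smash power is $X^{\wedge M}=F_{V^M}Z^{\wedge M}$.

Let $q:G/K\to G/H$ be a finite covering. By its definition, the norm map of $\Sym X$ restricts on $X^\eta$ to a composite
\[
X^\eta\to(X^{\wedge H/K})^{q_*\eta}\to(\Sym X)^{q_*\eta}.
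\]
This factorization is natural for the morphisms of $\cv$ that cover automorphisms of $q$. It therefore gives a $W_HK$-equivariant factorization
\[
\Phi^KX\xrightarrow{\ \Delta\ }\Phi^HX^{\wedge H/K}\longrightarrow\Phi^H\Sym X.
\]
In the coordinates \eqref{eq:free}, $\Delta$ is given by the diagonal identifications $V^K\cong(V^{H/K})^H$ (normalized to be isometric) and $Z^K\cong(Z^{\wedge H/K})^H$. So $\Delta$ is an equivalence.

The multiplication of $\Phi^H\Sym X$ comes from the monoidal structure of $\Phi^H$. In terms of \eqref{eq:P}, the map in question is thus the composite
\[
\bigoplus_{(M)}\Bigl(\bigotimes_j\Phi^{K_j}X\Bigr)_{h\Aut M}\longrightarrow\bigoplus_{(M)}\bigl(\Phi^HX^{\wedge M}\bigr)_{h\Aut M}\longrightarrow\Phi^H\Sym X .
\]
The first map is an equivalence because the maps $\Delta$ are and $\Phi^H$ is monoidal.

For the second map, note that $\Sigma_m$ acts freely on $\bL(V^m,W)$. So \eqref{eq:quot} gives
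\[
(\Sym X)(W)^H\cong\bigvee_{(M)}X^{\wedge M}(W)^H/\Aut M
\]
for every $H$-representation $W$. Each $X^{\wedge M}(W)^H$ is a cofibrant based $\Aut M$-space that is free away from the base point, so these orbits are homotopy orbits. Taking $W=\br^n\otimes\eta$ and passing to the colimit finishes the proof.
\end{proof}

\begin{Proposition}\label{prop:adjoint}
For all $\cf$ and $R$, the $\infty$-category $\cn_\cf$ is presentable. It is the reflective subcategory of $\cn$ on the rings with underlying spectrum in $\cc_\cf$, and $U$ commutes with the localizations. The functor $\Phi:\cn_\cf\to\cd_\cf$ is conservative and has a right adjoint $\Xi$. There is an equivalence $U\Xi\simeq\Xi_0U$, compatible with units and counits.
\end{Proposition}
\begin{proof}
First let $\cf$ contain all subgroups and $R=\mathbb Z$. Since $\Phi_0U\bp\simeq U\bp'\Phi_0$, the monad $U\bp$ preserves sifted colimits. By Lemma \ref{lem:monadic}, $\cn$ is therefore presentable and $U$ preserves sifted colimits. Hence $\Phi$ preserves sifted colimits. It preserves finite coproducts of free algebras by Proposition \ref{prop:free}, and every algebra is a geometric realization of free ones. So $\Phi$ preserves all colimits.

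In general, the $R$-local $\cf$-equivalences are the maps inverted by the colimit preserving composite $\cn\to\cd\to\cd_\cf$. So $\cn_\cf$ is a presentable reflective subcategory \cite[5.5.4.15, 5.5.4.16]{HTT}, and the induced functor $\cn_\cf\to\cd_\cf$ is a conservative left adjoint.

By \eqref{eq:P} and Proposition \ref{prop:free}, $\bp$ preserves $R$-local $\cf$-equivalences. Hence $U$ preserves local objects, and so it commutes with localization. It follows that a ring with local underlying spectrum is local.

Proposition \ref{prop:free} now passes to the localizations. It says that the left mate of $U\Phi\simeq\Phi_0U$ is invertible. Passing to right adjoints shows that the right mate $U\Xi\to\Xi_0U$ is invertible. Mates are compatible with units and counits.
\end{proof}

\subsection{The gluing theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Let $\mathcal G$ be the $\infty$-category of all pairs $(A,\ b:B\to\Phi j_*A)$, with no condition on $b$. Let $F:\cn_{\cf'}\to\mathcal G$ be the functor in the statement. It is conservative because $\Phi$ is. Since
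\[
\Map_{\mathcal G}(FA',(A,b))\simeq\Map(j^*A',A)\times_{\Map(\Phi A',\Phi j_*A)}\Map(\Phi A',B),
\]
it has the right adjoint
\[
F'(A,b)=j_*A\times_{\Xi\Phi j_*A}\Xi B .
\]
The functor $F$ lands in the full subcategory of pairs for which $b$ is an equivalence on $\Cov_\cf$. It suffices to show that the counit is an equivalence at every such pair, since conservativity then implies that the unit is one.

For such a pair, the fibre $Y$ of $Ub$ vanishes on $\cf$. By Proposition \ref{prop:adjoint} there is a fibre sequence
\[
\Xi_0Y\to UF'(A,b)\to Uj_*A .
\]
Lemma \ref{lem:thin} shows that $\Phi_0\Xi_0Y$ vanishes on $\cf$, so $j^*F'(A,b)\to A$ is an equivalence. The other component of the counit is a map $\Phi F'(A,b)\to B$ over $\Phi j_*A$. On underlying fibres it is the counit $\Phi_0\Xi_0Y\to Y$, which is an equivalence by the same lemma.

(ii) The functor $\cn_\cf\to\lim_i\cn_{\cf_i}$ is conservative, and it has the right adjoint $(A_i)\mapsto\lim_ij_{i*}A_i$. Each $j_k^*$ preserves limits, and $j_k^*j_{i*}A_i\simeq A_k$ whenever $\cf_k\subseteq\cf_i$. So the counit is an equivalence.
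\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
The category $\Cov_{\cf'}$ arises from $\Cov_\cf$ by adding the object $G/H$. Its endomorphisms form the group $W_GH$, and it has no maps to the other objects. So an extension of a diagram from $\Cov_\cf$ to $\Cov_{\cf'}$ is a $W_GH$-object under the value of the left Kan extension at $G/H$. That value is the displayed colimit. Now apply Theorem \ref{thm:B}(i).
\end{proof}

\subsection{Comonadicity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The adjunction and the formula \eqref{eq:T} come from Propositions \ref{prop:adjoint} and \ref{prop:xi}.

(i) If the condition holds, then $\emptyset\subseteq\cf$ is thin and Theorem \ref{thm:B} applies. Otherwise $\cf$ contains a group $H$ that is either cyclic of prime order $p\notin R^\times$ or a circle. Let $B$ be constant with value $H\mathbb F_p$, respectively $H\bq$. In \eqref{eq:T}, the factor $K=1$ splits off the non-zero Tate spectrum $B^{tH}$ from the fibre of the counit. So $\Phi$ is not an equivalence.

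(ii) Suppose the condition holds. Limits in $\cn_\cf$ and $\cd_\cf$ are computed on underlying objects. By Proposition \ref{prop:tot}, the conservative left adjoint $\Phi$ preserves $\Phi$-split totalizations. So it is comonadic, by the dual of \cite[4.7.3.5]{HA}.

Suppose the condition fails. Then $R\neq\bq$ and $\cf$ contains a circle $H$. Proposition \ref{prop:counter} provides a $\Phi_0$-split coaugmented cosimplicial $R$-local $H$-spectrum $X\to X^\bullet$ for which the fibre $Z$ of $X\to\Tot X^\bullet$ is non-zero. Proposition \ref{prop:tot} shows that $\Phi^KZ=0$ for finite $K$, so $\Phi^HZ\neq0$.

Passing to left adjoints in the first statement of Proposition \ref{prop:xi} gives $\Phi_0\Ind_H^G\simeq r_!\Phi_0$. Hence $\Ind_H^G(X\to X^\bullet)$ is $\Phi_0$-split, and $\Phi^H\Ind_H^GZ\simeq(W_GH)_+\otimes\Phi^HZ\neq0$. Induction preserves limits, by the Wirthm\"uller isomorphism. So the induced diagram is not a limit diagram in $\cc_\cf$.

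Now apply $\bp$ to this diagram. The result is $\Phi$-split by Proposition \ref{prop:free}. If $\Phi$ were comonadic, it would be a limit diagram. Then so would be its image under $U$, and so would the retract $\Ind_H^G(X\to X^\bullet)$ of that image. This is a contradiction.
\end{proof}

\section{The rational model}

In this section $R=\bq$.

\subsection{Spans of orbits}
We need a topological model for $\cs_\cf$. Let $\cl$ be the linear isometries operad of a complete $G$-universe. The group $\Sigma_m$ acts freely on $\cl(m)$, and $(\alpha^*\cl(m))^H$ is contractible for all $\alpha:H\to\Sigma_m$. Let $\cl Z=\coprod_m\cl(m)\times_{\Sigma_m}Z^m$ be the associated monad.

A $G$-map $f:O'\to\cl O$ determines a span
\[
O\xleftarrow{\ p\ }Z_f\xrightarrow{\ q\ }O',
\]
in which $q$ is the finite covering whose fibre over $x'$ indexes the coordinates of $f(x')$. Composition in the Kleisli category of $\cl$ corresponds to composition of spans by pullback.

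\begin{Definition}
The objects of $\cs_\cf$ are those of $\Orb_\cf$. The space $\cs_\cf(O,O')$ consists of the $G$-maps $f:O'\to\cl O$ such that $Z_f$ is an orbit and $p$ has connected fibres.
\end{Definition}

The map $G/K\to G/H$ has connected fibres exactly when $KH_0=H$. In that case $K$ acts transitively on every finite transitive $H$-set, so the above spans are closed under composition. Write $\Conn(Z,O)$ for the space of $G$-maps with connected fibres. Then \eqref{eq:quot} gives
\[
\cs_\cf(O,O')\simeq\coprod_{(q:Z\to O')}\Conn(Z,O)_{h\Aut(q)},
\]
which is the space of spans described in the introduction.

The spans with $p$ invertible form a subcategory equivalent to $\Cov_\cf$, and this defines $\rho$. The spans with $q$ invertible are called \emph{restrictions}. By the formula above, every morphism factors essentially uniquely as a restriction followed by a covering. Hence $(\rho_*B)(O)$ is the limit of $B$ over the groupoid of maps $Z\to O$ with connected fibres. This proves \eqref{eq:C}.

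\subsection{Norms and restrictions}
Let $\cw$ be the following topological category. An object $(O,\eta,u,\xi)$ consists of an orbit with isotropy in $\cf$, two Euclidean $G$-vector bundles over it, and a non-zero section $u$ that spans the invariant sections of $\eta$. A morphism consists of $f\in\cs_\cf(O,O')$ and equivariant isometric embeddings $q_*p^*\eta\to\eta'$ and $q_*p^*\xi\to\xi'$. The first embedding must send $q_*p^*u$ to $\lambda u'$ for some $\lambda>0$.

Let $\cw^\flat\subseteq\cw$ be the full subcategory on which the identity components of the isotropy groups act trivially on $\eta$. This condition is preserved by $q_*p^*$. For such $\eta$ we have $\eta^K=\eta^H$ whenever $KH_0=H$, so the invariant sections of $q_*p^*\eta$ are again one-dimensional. As in Lemma \ref{lem:V}, it follows that $\cw^\flat\to\cs_\cf$ is a cocartesian fibration whose fibres admit cofinal sequences. The same is true for all of $\cw$ over $\Cov_\cf$.

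For an orthogonal $G$-spectrum $X$, let $X^{\eta,\xi}(V)$ be the space of equivariant fibrewise based maps
\[
S^{V\otimes\xi}\longrightarrow X(V\otimes(\eta\oplus\xi))
\]
over $O$. A point $(\phi,w)\in\bO(V,W)$ acts by suspending with $\phi(V)^\perp\otimes\xi$ and inserting $w\otimes u$. This combines $X^\eta$ with the usual lax monoidal approximation by $\Omega$-spectra.

If $A$ is a commutative ring spectrum, then so is $A^{\eta,\xi}$. A morphism of $\cw$ acts in three steps. Pull back along $p$. Smash together the maps over each fibre of $q$ and multiply in $A$. Finally, suspend by the complement of $q_*p^*\xi$ and apply the embeddings. These operations are continuous and compatible with composition. They yield a ring map
\[
A^{\eta,\xi}\longrightarrow\lambda^*A^{\eta',\xi'},
\]
where $\lambda^*$ is pullback along the symmetric monoidal automorphism $(\phi,w)\mapsto(\phi,\lambda w)$ of $\bO$.

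The twist by $\lambda$ can be removed coherently. The functors $\lambda^*$ preserve stable equivalences, so they define an action of the discrete group $\br_{>0}$ on $\Sp$ by symmetric monoidal automorphisms. The space of such automorphisms is contractible \cite[4.8.2.19]{HA}. Therefore the functor from commutative orthogonal ring spectra to $\CAlg$ extends to the category whose morphisms are the twisted maps $A\to\lambda^*A'$. We obtain a functor $\cw\to\CAlg$, natural in $A$.

\begin{Definition}
Let $\Psi A:\cs_\cf\to\CAlg$ be the left Kan extension of this functor from $\cw^\flat$.
\end{Definition}

The colimit over $\xi$ alone computes equivariant homotopy groups of shifts of $A$. Since shifting by $V$ is equivalent to smashing with $S^V$ \cite[3.1.25]{Sch}, we get
\begin{equation}\label{eq:psi}
\pi_*(\Psi A)(G/H)\cong\colim_V\pi_*^H(S^V\wedge A),
\end{equation}
where $V$ runs through the representations of $\pi_0H$ with $V^H=0$. The part with $\eta=\br u$ gives a natural map $A^H\to(\Psi A)(G/H)$, which induces the canonical map to this colimit. For rational $A$, this map is the projection onto the summand cut out by an idempotent of the rational Burnside ring of $\pi_0H$. Hence
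\[
\Psi:\cn_\cf\to\Fun(\cs_\cf,\CAlg_\bq)
\]
preserves limits and filtered colimits, and so it has a left adjoint $\Lambda$.

Over $\Cov_\cf$ we can also take the Kan extension from all of $\cw$. Then \eqref{eq:psi} holds with $V$ running through all $H$-representations with $V^H=0$. By \eqref{eq:geom}, the inclusion of the objects of $\cv$, with $\xi=0$, identifies this Kan extension with $\Phi A$. So $\cw^\flat\subseteq\cw$ induces a natural map $\tau:\rho^*\Psi\to\Phi$.

\begin{Proposition}\label{prop:psi}
Let $B\in\cd_\cf$.
\begin{itemize}
\item[(i)] The map $\Psi\Xi B\to\rho_*B$ adjoint to $\rho^*\Psi\Xi B\xrightarrow{\tau}\Phi\Xi B\to B$ is an equivalence.
\item[(ii)] The resulting map $(CB)(G/H)\simeq(\Psi\Xi B)(G/H)\xrightarrow{\tau}(TB)(G/H)$ is the localization at the classes $e(V)$.
\end{itemize}
\end{Proposition}
\begin{proof}
The equivalence $U\Xi B\simeq\Xi_0UB$ is adjoint to the ring map $\Phi\Xi B\to B$, and $\Phi_0$ is symmetric monoidal. So \eqref{eq:xi} identifies the ring $\pi_*^H\Xi B$ with the graded product
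\[
P=\prod_{(K\leq H)}\pi_*B(G/K)^{hW_HK},
\]
and it is an identification of $P$-modules for every $V$.

Complex representations are cofinal in \eqref{eq:geom} and in \eqref{eq:psi}. For these, the Thom isomorphism identifies the $K$-factor of $\pi_*^H(S^V\wedge\Xi B)$ with a shift of the $K$-factor of $P$. The transition maps become multiplication by Euler classes. Thus $\pi_*(TB)(G/H)$ is the localization of $P$ at the classes $(e(V^K))_K$ for all $V$ with $V^H=0$. Likewise $\pi_*(\Psi\Xi B)(G/H)$ is the localization at those $V$ that factor through $\pi_0H$.

Let $V$ factor through $\pi_0H$. If $KH_0=H$, then $V^K=0$ and $e(V^K)=1$. If $KH_0\neq H$ and $V$ is the reduced complex regular representation of $\pi_0H$, then $V^K\neq0$. Since $W_HK$ acts on $V^K$ through a finite quotient, $e(V^K)=0$ rationally. So $(\Xi B)^H\to(\Psi\Xi B)(G/H)$ is the projection onto the factors with $KH_0=H$. Both claims follow once we know that the map in (i) agrees with this identification.

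On underlying spectra, the restrictions in $\Psi$ and the map $\tau$ do not use the multiplication. For every $G$-spectrum $X$ they therefore define a natural map
\[
X^H\longrightarrow\lim_{p:Z\to G/H}(\Phi_0X)(Z),
\]
where the limit is over the groupoid of maps with connected fibres. For $X=\Sigma^\infty_+G/H$, the defining formulas show that it takes the tautological class to the section with value $p\in\map^G(Z,G/H)$ at $p$. By the Yoneda lemma, it is the map that applies $\Phi_0$ to a morphism $\Sigma^\infty_+G/H\to X$ and then projects to these components. For $X=U\Xi B$, its composite with the counit is thus \eqref{eq:xi} followed by the projection onto the factors with $KH_0=H$, as required.
\end{proof}

\subsection{The multiplicative equivalence}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Passing to left adjoints in Proposition \ref{prop:psi}(i) gives $\Phi\Lambda\simeq\rho^*$. So $C$ is the comonad of the composite adjunction $\Phi\Lambda\dashv\Psi\Xi$, and the counit $\Lambda\Psi\to\mathrm{id}$ defines a map of comonads
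\[
\theta:C\simeq\Phi\Lambda\Psi\Xi\longrightarrow\Phi\Xi=T .
\]
By the triangle identities, its underlying transformation is $\tau\Xi$. Proposition \ref{prop:psi}(ii) shows that it is the required localization. This proves existence, and the equivalence of $\infty$-categories is Theorem \ref{thm:A}(ii).

For uniqueness, recall that a localization of $E_\infty$-rings is an epimorphism. So $\theta$ is an epimorphism in $\operatorname{End}(\cd_\cf)$, and as an object under $C$ it is determined by its values. Equivalently, $\theta$ is a $(-1)$-truncated object of the monoidal $\infty$-category $(\operatorname{End}(\cd_\cf)^{\mathrm{op}})_{/C}$, whose algebras are the comonads under $C$ \cite[\S2.2.2]{HA}. All mapping spaces into such an object are empty or contractible. Hence the space of algebra structures on it is empty or contractible.
\end{proof}

\begin{Example}
Let $G$ be the circle group. Both inclusions $\emptyset\subset\{\text{finite subgroups}\}\subset\{\text{all subgroups}\}$ are rationally thin, and $G/G$ is an isolated object of $\Cov$. By Theorem \ref{thm:B} and Proposition \ref{prop:psi}, a rational genuine commutative $G$-ring spectrum consists of three pieces of data. They are a diagram $B$ of commutative differential graded algebras on the orbits $G/C_n$, one further algebra $B_G$, and an algebra map
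\[
B_G\longrightarrow\Bigl(\prod_{n\geq1}B(G/C_n)^{h(G/C_n)}\Bigr)[e_1^{-1},e_2^{-1},\dots].
\]
Here $e_n$ is a generator of $H^2(B(G/C_n);\bq)$ in the $n$-th factor and $1$ in the others. No compatibility between this map and the norms is required.
\end{Example}

\appendix
\section{A divergent resolution}

Let $G$ be the circle group, and let $p$ be a prime that is not invertible in $R$. Call a map of $G$-spectra a \emph{ghost} if $\Phi_0$ sends it to a null map in $\ce$.

\begin{Lemma}\label{lem:ghost}
For every $n\geq1$ there are $p$-local $G$-spectra and ghosts $N_n\to\dots\to N_0$ whose composite is non-zero on $\pi_0^G$.
\end{Lemma}
\begin{proof}
Let $E$ be a Lubin--Tate theory of height $n$ at $p$, with formal group $\mathbb G$, and let $\mathbb E=F(EG_+,E)$. Then $S=\pi_0^G\mathbb E=E_0[[x]]$ is a Noetherian domain. The Euler class of the character of weight $d$ is $[d](x)$.

\emph{Step 1. There are primes $\fp_n\subset\dots\subset\fp_0$ of $S$ such that $[d](x)\in\fp_j$ if and only if $p^j\mid d$.}
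Let $I_h=(p,u_1,\dots,u_{h-1})\subset E_0$, with $I_0=0$. Choose a valuation ring $\mathcal O\supseteq E_0$ with algebraically closed fraction field and primes $0=\fq_n\subset\dots\subset\fq_0$ such that $\fq_j$ lies over $I_{n-j}$ \cite[\S19]{Gi}. The finite group scheme $\mathbb G[p^n]$ is cut out by a monic polynomial, which splits over $\mathcal O$. So the groups $M_j=\mathbb G[p^n](\mathcal O/\fq_j)$ contain all geometric points, and the reductions $M_j\to M_{j-1}$ are surjective.

At $I_{n-j}$ the $p$-divisible group has \'etale height $j$, so $M_j\cong(\mathbb Z/p^n)^j$. The surjections therefore split. Choose a basis $b_1,\dots,b_n$ of $M_n$ for which $M_n\to M_j$ is the projection to the first $j$ coordinates. The point $\sum_ip^{n-i}b_i$ has order exactly $p^j$ in $M_j$. It is classified by a ring map $S\to\mathcal O$, and we let $\fp_j$ be the preimage of $\fq_j$.

\emph{Step 2. Construction of the spectra.}
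Let $J_j$ be the injective hull of $S/\fp_j$. Let $N_j$ represent the cohomology theory
\[
X\longmapsto\Hom_S(\pi_0^G(\mathbb E\wedge X),J_j).
\]
Then $\pi_0^GN_j=J_j$. The surjections $S/\fp_j\to S/\fp_{j-1}$ extend to maps $J_j\to J_{j-1}$, which induce maps $N_j\to N_{j-1}$. On $\pi_0^G$ the composite sends $1$ to $1$.

\emph{Step 3. The maps are ghosts.}
We show that $\Phi^HN_j=0$ unless $H=C_{p^j}$. This suffices, because then at each orbit either the source or the target of $\Phi_0N_j\to\Phi_0N_{j-1}$ vanishes.

The graded module $\pi_*^G(\mathbb E\wedge G/C_{m+})$ is $S/[m](x)$ in odd degrees and zero in even degrees. By \eqref{eq:geom} and the Thom isomorphism, each non-zero homotopy group of $\Phi^{C_m}N_j$ is therefore
\[
\{y\in J_j\mid [m](x)\,y=0\}\bigl[\,[d](x)^{-1}: m\nmid d\,\bigr].
\]
Elements of $\fp_j$ act locally nilpotently on $J_j$, and all other elements of $S$ act invertibly. If $p^j\nmid m$, the submodule is zero. If $p^j$ is a proper divisor of $m$, then $[p^j](x)$ is inverted and the localization is zero. In the same way, $\Phi^G_*N_j$ is obtained from $J_j$ by inverting all the $[d](x)$, so it vanishes.
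\end{proof}

\begin{Proposition}\label{prop:counter}
There is a coaugmented cosimplicial $R$-local $G$-spectrum $X\to X^\bullet$ that is split by $\Phi_0$ but is not a limit diagram.
\end{Proposition}
\begin{proof}
Let $X_n$ be the spectrum $N_0$ that Lemma \ref{lem:ghost} provides for $n$. Let $x_n\in\pi_0^GX_n$ be a non-zero class in the image of the composite of the $n$ ghosts. The cobar resolution $X_n\to X_n^\bullet=(\Xi_0\Phi_0)^{\bullet+1}X_n$ is $\Phi_0$-split. So is the sum $X\to X^\bullet$ of these resolutions over all $n$.

Let $Z_{n,s}$ be the fibre of $X_n\to\Tot_sX_n^\bullet$. By adjunction, a ghost followed by a map to a spectrum $\Xi_0Y$ is null. The spectrum $\Tot_{n-1}X_n^\bullet$ has a filtration with $n$ layers, each a retract of such a spectrum. So $x_n$ vanishes in it and lifts to a class $y_n\in\pi_0^GZ_{n,n-1}$.

Suppose that $X\simeq\Tot X^\bullet$, that is, $\lim_s\bigoplus_nZ_{n,s}=0$. Write $t$ for the transition maps. Then $1-t$ is bijective on $\prod_s\bigoplus_n\pi_0^GZ_{n,s}$. Let $z=(z_s)$ be the preimage of $(y_{s+1})_s$. For each $n$, the map $1-t$ is injective on the retract $\prod_s\pi_0^GZ_{n,s}$. So the $n$-th component of $z$ must be
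\[
(t^{n-1}y_n,\ \dots,\ ty_n,\ y_n,\ 0,\ 0,\ \dots).
\]
Since $t^{n-1}y_n$ maps to $x_n\neq0$, the element $z_0$ has a non-zero component for every $n$. This is impossible in a direct sum.
\end{proof}

\begin{thebibliography}{AMR}
\bibitem[AC]{AC} G.~Arone and M.~Ching, \emph{A classification of Taylor towers of functors of spaces and spectra}, Adv. Math. 272 (2015).
\bibitem[AMR]{AMR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.
\bibitem[BDL]{BDL} W.~Balderrama, J.~M.~Davies and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.
\bibitem[BDS]{BDS} M.~Brun, B.~I.~Dundas and M.~Stolz, \emph{Equivariant structure on smash powers}, arXiv:1604.05939.
\bibitem[BGK]{BGK} D.~Barnes, J.~P.~C.~Greenlees and M.~K\k{e}dziorek, \emph{An algebraic model for rational naive-commutative ring $SO(2)$-spectra and equivariant elliptic cohomology}, arXiv:1810.03632.
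\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.
\bibitem[Gi]{Gi} R.~Gilmer, \emph{Multiplicative ideal theory}, Marcel Dekker, 1972.
\bibitem[Gl]{Gl} S.~Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.
\bibitem[Gr1]{Gr} J.~P.~C.~Greenlees, \emph{Rational $S^1$-equivariant stable homotopy theory}, Mem. Amer. Math. Soc. 138 (1999).
\bibitem[Gr2]{Gr2} J.~P.~C.~Greenlees, \emph{Couniversal spaces which are equivariantly commutative ring spectra}, arXiv:1801.09766.
\bibitem[GS]{GS} J.~P.~C.~Greenlees and B.~Shipley, \emph{An algebraic model for rational torus-equivariant spectra}, J. Topol. 11 (2018).
\bibitem[HHR]{HHR} M.~A.~Hill, M.~J.~Hopkins and D.~C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).
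\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[Pa]{Pa} K.~Pan, \emph{Constant spectral Mackey functors and the equivariant Steenrod algebra}, arXiv:2610.05654.
\bibitem[Sch]{Sch} S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018.
\bibitem[Se]{Se} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).
\bibitem[St]{St} M.~Stolz, \emph{Equivariant structure on smash powers of commutative ring spectra}, PhD thesis, University of Bergen, 2011.
\bibitem[Ti]{Ti} G.~Tigilauri, \emph{A model for normed algebras in rational $G$-spectra}, preprint, 2026.
\bibitem[Wi]{Wi} C.~Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420.
\bibitem[Ya]{Ya} L.~Yang, \emph{On normed $\mathbb E_\infty$-rings in genuine equivariant $C_p$-spectra}, arXiv:2308.16107.
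\end{thebibliography}

\end{document}
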